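# Gagliardo–Nirenberg inequalities for $|D|^s-1$ beyond $L^2$: sharp ranges and a new critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Jeanjean, Mandel and Mariş determined when $\|u\|_q\lesssim\|u\|_2^{1-\theta}\|(|D|^s-1)u\|_2^\theta$ holds on $\mathbb R^N$. We study the same problem with other Lebesgue norms on the right. In $L^1$ a new obstruction appears for $N\ge4$. We determine it exactly in all odd dimensions, endpoint included: the Knapp exponent $\frac2{N+1}$ is replaced by $\frac{N+3}{4N}$. We also show that the Helmholtz operator admits an $L^1$ inequality of this type if and only if $N\le5$. Finally, we give necessary and sufficient conditions whenever the exponents on the right are at most $2$ and $q\ge2$.

## 1. Known and new results

Let $N\ge2$, $s>0$ and $P=|D|^s-1$. We consider
$$\|u\|_q\le C\|u\|_a^{1-\theta}\|Pu\|_b^{\theta}\qquad\text{for all }u\in\mathcal S(\mathbb R^N).\tag{GN}$$
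Throughout, $0<\theta<1$, $a,b,q\in[1,\infty]$ and $q\ne a$. (For $q=a$, (GN) degenerates to a Sobolev inequality, which is false if $a=b$.) Put
$$\frac1r=\frac{1-\theta}a+\frac\theta b,\qquad \delta=\frac1\theta\Big(\frac1r-\frac1q\Big),\qquad\sigma=\frac1b-\frac12,$$
$$b_0=\frac{2(N+1)}{N+5},\qquad p=\frac{2(N+1)}{N-1}.$$
The *standard conditions* are
$$\frac2{N+1}\le\delta\le\frac sN,\qquad\theta\le\frac Nr-\frac{N-1}2.\tag{S}$$

### Previous results

* Fernández, Jeanjean, Mandel and Mariş [1, Theorem 1.1] proved that (GN) is equivalent to (S) when $a=b=2<q<\infty$.
* Mandel [2, Theorem 1] proved (GN) for $a=b\le2\le q$ under (S) and the additional condition $\theta\le\frac N{q'}-\frac{N-1}2$. He also derived sufficient conditions for general exponents and symbols from dyadic Bochner–Riesz bounds. Related resolvent estimates are in [4, 5, 6].
* Goldberg [3] went beyond the resolvent range by using that $\widehat{Pu}$ vanishes on the unit sphere. He proved $\|u\|_2\lesssim\|(\Delta+1)u\|_b$ for $N\ge3$, $\max(1,\frac{2N}{N+4})\le b\le b_0$ and $(N,b)\neq(4,1)$, with extensions to target exponents above $2$. The lower bound on $b$ concerns only high frequencies.

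For $b<b_0$, Goldberg's estimate and Hölder's inequality handle the frequencies near the sphere when $\delta\ge\sigma$. Thus for $a=b=1$ and $N\ge4$, the best results I know place the critical value of $\delta$ between $\frac2{N+1}$ and $\frac12$.

### New results

Let $N_*=N$ for odd $N$ and $N_*=N-\frac12$ for even $N$. Define
$$\delta^+=\sigma-\frac{(N+1)\sigma-2}{2N},\qquad\delta^-=\sigma-\frac{(N-1)\sigma-1}{2N_*}.$$
Note that $\delta^+<\sigma$ exactly when $b<b_0$.

**Theorem 1.** *Let $N\ge4$, $1\le a\le2$ and $1\le b<b_0$.*

1. *If $\delta^+\le\delta\le s/N$, then (GN) holds.*
2. *If (GN) holds, then (S) holds and $\delta\ge\delta^-$.*

For $b=1$ and odd $N$ the two thresholds coincide.

**Corollary 2.** *Consider the inequality $\|u\|_q\le C\|u\|_1^{1-\theta}\|Pu\|_1^\theta$.*

1. *For odd $N\ge3$, it holds if and only if*
$$\frac{N+3}{4N}\,\theta\le1-\frac1q\le\frac sN\,\theta.$$
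*For even $N\ge4$, this condition is sufficient, and it is necessary with $\frac{N+2}{4N-2}$ in place of $\frac{N+3}{4N}$.*
2. *For $P=-\Delta-1$, it holds for some pair $(q,\theta)$ if and only if $N\le5$. For $N=5$, it holds exactly when $1-\frac1q=\frac{2\theta}5$.*

In particular, (S) is not sufficient in any dimension $N\ge4$. The next theorem gives large ranges in which (S) is the complete answer.

**Theorem 3.** *(GN) is equivalent to (S) in each of the following cases:*

1. *$a,b\le2$, and either $q\ge2$ or $b\ge b_0$ (the latter is automatic if $N\le3$);*
2. *$a=b>2$, and either $q\ge p$ or $N=2$.*

Theorem 3 removes the additional condition in [2, Theorem 1] and shows that the remaining conditions are necessary. It also settles the case $a=b$ in the plane. Its sufficiency part uses the methods of [1, 2, 3, 6].

The main new ingredients are those of Theorem 1: a nonlinear phase-space decomposition (§3) and an example with two focal sets (§4).

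I do not close the gap between the two parts of Theorem 1 when $b>1$ or $N$ is even. For $b=1$ and even $N$, this gap is smaller than $\frac1{8N}$.

## 2. Reductions

We write $d=N-1$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$$Eh(z)=\int_{S^{N-1}}e^{iz\cdot\omega}h(\omega)\,d\omega.$$
The letter $M$ denotes an arbitrarily large exponent.

Choose finitely many $\chi_i\in C_c^\infty(\mathbb R^N)$, supported in small balls centred on the sphere, whose sum is $1$ near the sphere.

**Lemma 4.** *If $0<\delta\le s/N$, then $v=u-\sum_i\chi_i(D)u$ satisfies $\|v\|_q\lesssim\|u\|_a^{1-\theta}\|Pu\|_b^\theta$.*

*Proof.* Let $X=\|u\|_a$ and $Y=\|Pu\|_b$. The inhomogeneous Littlewood–Paley pieces $v_j$, $j\ge0$, satisfy $\|v_j\|_a\lesssim X$ and $\|v_j\|_b\lesssim2^{-js}Y$. Near frequency $0$ this uses Wiener's lemma.

Put $\frac1{r_t}=\frac{1-t}a+\frac tb$. For $t$ near $\theta$ we have $r_t<q$, so the inequalities of Hölder and Bernstein give
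$$\|v_j\|_q\lesssim2^{je(t)}X^{1-t}Y^t,\qquad e(t)=N\Big(\frac1{r_t}-\frac1q\Big)-st.$$
If $e(\theta)=\theta(N\delta-s)<0$, take $t=\theta$ and sum. Otherwise $e(t)=c(t-\theta)$, and $c\ne0$ because $q\ne a$. Taking $t=\theta\pm\epsilon$ gives
$$\|v_j\|_q\lesssim X^{1-\theta}Y^\theta\min_\pm(2^{cj}Y/X)^{\pm\epsilon},$$
which again sums to the required bound. ∎

It remains to treat one piece $\chi_i(D)u$. After a rotation, its frequencies lie near $e_N$. Write $z=(x,t)\in\mathbb R^d\times\mathbb R$, with dual variables $(\xi,\lambda)$.

Fix a small ball $B\subset\mathbb R^d$ about $0$. Choose a smooth real $\phi$ equal to $\sqrt{1-|\xi|^2}$ on $B$ and to $1-|\xi|^2/2$ outside $2B$, with $\|\nabla^2\phi+I\|\le\frac12$. Then $\nabla\phi$ is a bi-Lipschitz map of $\mathbb R^d$.

Call $u\in\mathcal S$ *localized* if $\hat u$ is supported in $\frac12B\times[\frac12,\frac32]$. We may assume that $\chi_i(D)u$ is localized. Put
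$$\mathcal L=\partial_t-i\phi(D_x).$$
The quotient of the symbols of $\mathcal L$ and $P$ is smooth near $\operatorname{supp}\chi_i$, so $\|\mathcal L\chi_i(D)u\|_b\lesssim\|Pu\|_b$. All sufficiency statements therefore reduce to
$$\|u\|_q\lesssim\|u\|_a^{1-\theta}\|f\|_b^\theta,\qquad u\text{ localized},\quad f=\mathcal Lu.\tag{1}$$
By Bernstein's inequality, (1) persists when $q$, equivalently $\delta$, is increased.

Take $\chi\in C_c^\infty(B)$ with $\chi=1$ on $\frac12B$, and let $U(\tau)=e^{i\tau\phi(D)}\chi(D)$. Its kernel has the form $K_\tau(x)=Eh(x,\tau)$ with $h$ smooth. Stationary phase gives
$$|K_\tau(x)|\lesssim\langle\tau\rangle^{-d/2},\qquad |K_\tau(x)|\lesssim\langle x\rangle^{-M}\ \text{ if }|x|\ge|\tau|.\tag{2}$$
Since $u$ decays in both time directions, it has two Duhamel representations:
$$u(t)=\int_0^\infty U(\tau)f(t-\tau)\,d\tau=-\int_{-\infty}^0U(\tau)f(t-\tau)\,d\tau.\tag{3}$$

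## 3. Proof of Theorem 1(1)

**Proposition 5.** *Let $u\in\mathcal S$ have compact support in $t$ and $\xi$-frequencies in $\frac12B$. Let $f=\mathcal Lu$. Then $u=\sum_{k\ge0}u_k$, where*
$$\|u_k\|_q\lesssim2^{k\left(1-\frac{N+1}2\sigma+N(\frac1q-\frac12)\right)}\|f\|_b\qquad(1\le b\le q\le2).$$
*The constants do not depend on $u$ or on its support.*

The pieces $u_k$ depend nonlinearly on $u$. For each wave packet we choose the smaller of two coefficients coming from (3), and bound it by their geometric mean. We then use that two separated points lie on essentially one tube, as in two-ends arguments for the Kakeya problem [7].

### 3.1. A bilinear estimate

Fix a real $\varphi\in C_c^\infty(\mathbb R^d)$, supported in the unit ball, with $\|\varphi\|_2=1$. For $j\ge0$ let $\varphi_j(y)=2^{-jd/4}\varphi(2^{-j/2}y)$ and
$$V_jg(x,\xi)=(2\pi)^{-d/2}\int g(y)\varphi_j(y-x)e^{-iy\cdot\xi}\,dy.$$
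Then $V_j:L^2(\mathbb R^d)\to L^2(\mathbb R^{2d})$ is an isometry. For every measurable $G\subset\mathbb R^{2d}$, the operator $V_j^*1_GV_j$ is a contraction on $L^2$, and it enlarges supports by at most $2\cdot2^{j/2}$.

**Lemma 6.** *Let $0\le j\le k$, $L=2^j$, $T=2^k$, $|\tau|\le L$ and $|\tau'|\le T$. If $k\ge1$, assume $|\tau-\tau'|\ge T/4$. Let $\Pi=V_{j+1}^*1_GV_{j+1}$. Let $Q\subset\mathbb R^d$ be a cube with side $T$ and centre $x_Q$, and put $\omega_Q=\langle(x-x_Q)/T\rangle^{-N}$. Then, for $1\le b\le2$ and uniformly in $G$,*
$$\int_{20Q\times\mathbb R^d}|V_j\Pi U(\tau)f_1|\,|V_jU(\tau')f_2|\lesssim T^{-d\sigma}\|\omega_Qf_1\|_b\|\omega_Qf_2\|_b.$$

*Proof.* **Step 1: a point source.** For any $\tau\in\mathbb R$, put $w_\tau=L^{1/2}+|\tau|L^{-1/2}$. We claim that
$$|V_j[K_\tau(\cdot-y)](x,\xi)|\lesssim w_\tau^{-d/2}\Big\langle\frac{x-y+\tau\nabla\phi(\xi)}{w_\tau}\Big\rangle^{-M}.\tag{4}$$
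The left side is a constant times $|I(\beta)|$, where $\beta(\eta)=\chi(\xi+L^{-1/2}\eta)\hat\varphi(-\eta)$ and
$$I(\beta)=L^{d/4}\int e^{i((x-y)\cdot\zeta+\tau\phi(\zeta))}\beta(L^{1/2}(\zeta-\xi))\,d\zeta.$$
These functions $\beta$ form a bounded subset of $\mathcal S$. The trivial bound and (2), applied with a slightly larger cutoff, give
$$|I(\beta)|\lesssim\min\big(L^{-d/4}\|\beta\|_1,\ L^{d/4}|\tau|^{-d/2}\|\hat\beta\|_1\big)\lesssim w_\tau^{-d/2}.$$
Integration by parts gives $w_\tau^{-1}(x-y+\tau\nabla\phi(\xi))I(\beta)=I(\beta_1)$, where
$$\beta_1(\eta)=w_\tau^{-1}\Big[iL^{1/2}\nabla\beta(\eta)-\tau\big(\nabla\phi(\xi+L^{-1/2}\eta)-\nabla\phi(\xi)\big)\beta(\eta)\Big].$$
The map $\beta\mapsto\beta_1$ is uniformly bounded on $\mathcal S$ and does not enlarge supports. Iterating proves (4).

The kernel of $V_jV_{j+1}^*$ is bounded by
$$C_M1_{\{|x-x'|\le3L^{1/2}\}}\langle L^{1/2}(\xi-\xi')\rangle^{-M}.$$
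For $|\tau|\le L$ we have $w_\tau\approx L^{1/2}$. Integrating this kernel against (4) at level $j+1$ shows that $V_j\Pi[K_\tau(\cdot-y)]$ also satisfies (4) for such $\tau$.

**Step 2: the global estimate.** We show
$$\big\|V_j\Pi U(\tau)f_1\cdot V_jU(\tau')f_2\big\|_{L^1(\mathbb R^{2d})}\lesssim T^{-d\sigma}\|f_1\|_b\|f_2\|_b.\tag{5}$$
If $b=2$ or $k=0$, this follows from Cauchy–Schwarz and $\|U(\tau)g\|_2\lesssim\|g\|_b$.

Let $b=1$ and $k\ge1$. By Minkowski's inequality we may take $f_1,f_2$ to be unit point masses. The change of variables
$$(x,\xi)\mapsto(x+\tau\nabla\phi(\xi),\ x+\tau'\nabla\phi(\xi))$$
has Jacobian comparable to $|\tau-\tau'|^d$. By Step 1, the left side of (5) is at most
$$C(w_\tau w_{\tau'})^{d/2}|\tau-\tau'|^{-d}\lesssim T^{-d/2},$$
because $w_\tau\lesssim L^{1/2}$ and $w_{\tau'}\lesssim TL^{-1/2}$. Bilinear Riesz–Thorin interpolation gives (5) for $1<b<2$.

**Step 3: localization.** The integral in the lemma depends only on the restrictions of $U(\tau)f_1$ and $U(\tau')f_2$ to $30Q$. Split each $f_i$ into its parts inside and outside $40Q$, and apply (5) to the two inner parts.

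The evolution of an inner part has $L^2$ norm $O(\|\omega_Qf_i\|_b)$. By (2), the evolution of an outer part has $L^2(30Q)$ norm $O(T^{-M}\|\omega_Qf_i\|_b)$. Cauchy–Schwarz therefore controls the other three terms. ∎

### 3.2. Proof of Proposition 5

Fix $t$ in a compact interval containing the time support of $u$. Outside this interval, set all $u_k=0$. All sums below are finite.

Let $I_0=[0,1]$ and $I_j=(2^{j-1},2^j]$ for $j\ge1$. Put
$$g_j=\int_{I_j}U(\tau)f(t-\tau)\,d\tau,\qquad H_j=u(t)-\sum_{0\le i\le j-2}g_i.$$
Then $H_0=H_1=u(t)$ and $g_j=H_{j+1}-H_{j+2}$. The first formula in (3) shows that $H_j=0$ for large $j$.

Let $\ell_0=\ell_1=0$ and $\ell_j=2^{j-2}$ for $j\ge2$. The second formula in (3) gives $H_j=\sum_{k\ge j}H_{jk}$, where
$$H_{jk}=-\int_{I_{jk}}U(\tau')f(t-\tau')\,d\tau',$$
with $I_{jj}=[-2^j,\ell_j]$ and $I_{jk}=[-2^k,-2^{k-1})$ for $k>j$. Every pair $(\tau,\tau')\in I_j\times I_{jk}$ satisfies the hypotheses of Lemma 6.

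**The phase-space cutoffs.** We define sets $G_j$ and operators $\Pi_j=V_j^*1_{G_j}V_j$ by downward induction. For all $j$ beyond the last nonzero $g_j$, take $G_j=\emptyset$. Given $\Pi_{j+1}$, put
$$X_j=V_jH_j,\qquad Y_j=V_j(1-\Pi_{j+1})g_j,\qquad G_j=\{|X_j|<|Y_j|\}.$$
These objects are jointly measurable in $(t,x,\xi)$, and $1-\Pi_j=V_j^*1_{G_j^c}V_j$. The function
$$Z_j=1_{G_j}X_j+1_{G_j^c}Y_j$$
satisfies $|Z_j|=\min(|X_j|,|Y_j|)$.

**Reconstruction.** Let $S_0=1$ and $S_{j+1}=S_j(1-\Pi_j)$. Then
$$S_jV_j^*Z_j=(S_j-S_{j+1})H_j+S_{j+2}(H_{j+1}-H_{j+2}).$$
Sum over $j$, shift the index in the second term, and use $H_0=H_1$. This gives
$$\sum_{j\ge0}S_jV_j^*Z_j=\sum_{j\ge0}(S_jH_j-S_{j+1}H_{j+1})=u(t).$$

Since $|Z_j|\le|Y_j|^{1/2}\sum_{k\ge j}|V_jH_{jk}|^{1/2}$, we can split $Z_j$ pointwise, in proportion to the terms of this sum, as
$$Z_j=\sum_{k\ge j}Z_{jk},\qquad|Z_{jk}|^2\le|Y_j|\,|V_jH_{jk}|.$$
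Define $u_k(t)=\sum_{j\le k}S_jV_j^*Z_{jk}$. Then $u=\sum_ku_k$.

**The estimate.** Let $T=2^k$, let $Q\times I$ be a space-time cube of side $T$, and put $F(t)=\|\omega_Qf(t)\|_b$.

The operator $S_jV_j^*$ is an $L^2$ contraction. It enlarges $x$-supports by at most
$$2^{j/2}+2\sum_{i<j}2^{i/2}\le6T.$$
Consequently, Lemma 6 gives
$$\begin{aligned}\|S_jV_j^*Z_{jk}\|_{L^2(Q\times I)}^2&\le\int_I\int_{20Q\times\mathbb R^d}|Y_j|\,|V_jH_{jk}|\,dx\,d\xi\,dt\\&\lesssim T^{-d\sigma}\int_I\int_{|\tau|\le2^j}\int_{|\tau'|\le T}F(t-\tau)F(t-\tau')\,d\tau'\,d\tau\,dt\\&\lesssim2^jT^{-d\sigma}\Big(\int_{3I}F\Big)^2\\&\lesssim2^{j-k}\,T^{2-(N+1)\sigma}\|F\|_{L^b(3I)}^2.\end{aligned}$$
Take square roots, sum over $j\le k$, and apply Hölder's inequality on $Q\times I$:
$$\|u_k\|_{L^q(Q\times I)}\lesssim T^{1-\frac{N+1}2\sigma+N(\frac1q-\frac12)}\|\omega_Qf\|_{L^b(\mathbb R^d\times3I)}.$$
Finally, sum over a tiling by such cubes, using $q\ge b$ and $\sum_Q\omega_Q^b\lesssim1$. ∎

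### 3.3. Conclusion

Let $b<b_0$ and define $\frac1{q_b}=\frac1b-\delta^+$. Then $b<q_b<2$, and Proposition 5 reads
$$\|u_k\|_c\lesssim2^{kN(1/c-1/q_b)}\|f\|_b\qquad(b\le c\le2).$$
We apply Bourgain's summation argument. Normalize $\|f\|_b=1$. Given $\Lambda>0$, put $T=\Lambda^{-q_b/N}$. Estimate the terms with $2^k\le T$ in $L^b$ and the others in $L^2$. Chebyshev's inequality gives
$$|\{|u|>\Lambda\}|\lesssim\Lambda^{-b}T^{N(1-b/q_b)}+\Lambda^{-2}T^{N(1-2/q_b)}=2\Lambda^{-q_b}.$$
Thus
$$\|u\|_{L^{q_b,\infty}}\lesssim\|\mathcal Lu\|_b.\tag{6}$$
By cutting off in $t$ at a scale tending to infinity and using Fatou's lemma, (6) extends to every localized $u$.

Suppose $a\ne q_b$, and put $\frac1{q_1}=\frac{1-\theta}a+\frac\theta{q_b}$. The interpolation inequality $\|u\|_{q_1}\lesssim\|u\|_a^{1-\theta}\|u\|_{L^{q_b,\infty}}^\theta$ and (6) give (1) for $\delta=\delta^+$, hence for all $\delta\ge\delta^+$.

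If $a=q_b$, then $q>a$. Young's inequality gives $\|u\|_q\lesssim\|u\|_{L^{q_b,\infty}}\le\|u\|_a$ for localized $u$, and (1) again follows from (6). Together with Lemma 4, this proves Theorem 1(1). ∎

## 4. Necessary conditions

If $\hat u$ is supported in a fixed annulus, then $\|Pu\|_b\lesssim\|(\Delta+1)u\|_b$. We use this below without further comment.

### 4.1. Necessity of (S) in Theorems 1 and 3

Testing (GN) on $u(Rz)$, with $\hat u\in C_c^\infty(\mathbb R^N\setminus\{0\})$ and $R\to\infty$, gives $\delta\le s/N$.

Knapp's example $\hat u=\Phi(R^{1/2}\xi,R(\lambda-1))$, with $\Phi\in C_c^\infty$, has $\|u\|_c\approx R^{-\frac{N+1}2(1-\frac1c)}$ and $\|Pu\|_b\lesssim R^{-1}\|u\|_b$. This gives $\delta\ge\frac2{N+1}$.

Next take $u=\Phi(z/R)Eh(z)$, where $\hat\Phi\in C_c^\infty$, $\Phi(0)=1$ and $0\ne h\in C^\infty(S^{N-1})$. By Fatou's lemma, $\liminf_{R\to\infty}\|u\|_q\ge\|Eh\|_q>0$. For $|z|\ge1$, stationary phase gives
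$$|Eh(z)|+|\nabla Eh(z)|\le C|z|^{-d/2}\sum_\pm|h(\pm z/|z|)|+C_h|z|^{-d/2-1}.$$
Since $(\Delta+1)Eh=0$, for $a,b<2N/d$ we obtain
$$\|u\|_a\le(C\|h\|_a+o(1))R^{\frac Na-\frac d2},\qquad\|Pu\|_b\le(C\|h\|_b+o(1))R^{\frac Nb-\frac d2-1}.$$
Hence $\theta\le\frac Nr-\frac d2$. If $a=b\ge2N/d$, the two norms are $O(\log R)$ and $O(R^{-1}\log R)$. In that case (GN) fails, and so does (S). ∎

*Remark.* For $a=b=r$ and $\theta=\frac Nr-\frac d2$, the last example shows that (GN) implies $\|Eh\|_q\lesssim\|h\|_r$. Extending Theorem 3(2) to all $q$ would therefore imply the restriction conjecture for $S^{N-1}$.

### 4.2. Two focal sets: proof that $\delta\ge\delta^-$

We construct a wave that is emitted on one set and absorbed on another, each of volume about $R^{d/2}$. For odd $N$, these are unit neighbourhoods of a sphere and of part of its axis.

**Transference from the plane.** Write $\mathbb R^N=\mathbb R^m\times\mathbb R^n$ with $m=\lceil N/2\rceil$ and $n=\lfloor N/2\rfloor$. Let
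$$\omega(\alpha)=\big(-\cos(\tfrac\pi4+\alpha),\ \sin(\tfrac\pi4+\alpha)\big),\qquad|\alpha|\le\tfrac1{10}.$$
Fix $\Theta\in C_c^\infty((-\infty,0)\times(0,\infty))$ equal to $1$ near this arc. For $g\in\mathcal S(\mathbb R^2)$, define $\mathcal Rg\in\mathcal S(\mathbb R^N)$ by
$$\widehat{\mathcal Rg}(\xi_1,\xi_2)=(\Theta\hat g)(-|\xi_1|,|\xi_2|).$$
Then $(\Delta+1)\mathcal Rg=\mathcal R(\Delta+1)g$ and $\|\mathcal Rg\|_2\approx\|\Theta(D)g\|_2$.

The Fourier transform of surface measure on $S^{m-1}$, at radius $\rho$, can be written as $\sum_\pm e^{\pm i\rho}c_\pm(\rho)$ with $|c_\pm^{(l)}(\rho)|\lesssim\langle\rho\rangle^{-(m-1)/2-l}$. Using polar coordinates in both factors, as in [8] for radial functions, we get
$$|\mathcal Rg(x_1,x_2)|\lesssim\langle x_1\rangle^{-\frac{m-1}2}\langle x_2\rangle^{-\frac{n-1}2}\sum_{\pm,\pm}\big(|g|*\langle\cdot\rangle^{-M}\big)(\pm|x_1|,\pm|x_2|).$$
Put $\mu(y)=\langle y_1\rangle^{m-1}\langle y_2\rangle^{n-1}$. Since $\mu(y)\lesssim\mu(y')\langle y-y'\rangle^{N}$, it follows that
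$$\|\mathcal Rg\|_{L^c(\mathbb R^N)}\lesssim\|\mu^{\frac1c-\frac12}g\|_{L^c(\mathbb R^2)}\qquad(1\le c<\infty).\tag{7}$$

**The planar wave.** Let $R$ be large. Put $\varepsilon=1$ for odd $N$ and $\varepsilon=R^{-1/2}$ for even $N$. Fix $0\le\eta\in C_c^\infty(-\frac1{10},\frac1{10})$ with $\eta(0)=1$, and set
$$W(y)=\varepsilon^{-1/2}\int e^{i(y-(R,0))\cdot\omega(\alpha)}\eta(\alpha/\varepsilon)\,d\alpha.$$
Then $(\Delta+1)W=0$. The following upper bounds hold on the quadrant $y_1,y_2\ge0$, for $W$ and for each of its derivatives.

*Odd $N$.* The phase is stationary only if $y-(R,0)$ is parallel to some $\omega(\alpha)$. Therefore
$$|W|\lesssim\langle y-(R,0)\rangle^{-1/2}\langle y/R\rangle^{-M},\qquad|W|\lesssim\langle y_1-R\rangle^{-M}\ \text{ if }y_2\le1.$$
Stationary phase also gives $|W|\gtrsim R^{-1/2}$ on a disc of radius $\approx R$ about $(R/2,R/2)$.

*Even $N$.* Substitute $\alpha=\varepsilon\beta$. The phase becomes $\ell\cos\varepsilon\beta+\nu\sin\varepsilon\beta$, where
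$$\nu=\frac{y_1+y_2-R}{\sqrt2},\qquad\ell=\frac{R-y_1+y_2}{\sqrt2}.$$
On the quadrant, $|\ell|\le2R+|\nu|$. Integration by parts for $|\nu|\gg R^{1/2}$ gives
$$|W|\lesssim R^{-1/4}\langle R^{-1/2}\nu\rangle^{-M}.$$
If $|\nu|\le R^{1/2}$ and $R/4\le\ell\le R/2$, the phase differs from $\ell$ by less than $1$. Hence $|W|\gtrsim R^{-1/4}$ there.

In both cases, $\int_\Omega|W|^2\gtrsim R$ for a set $\Omega$ on which $y_1\approx y_2\approx R$.

**The test function.** Let $\kappa$ be smooth, with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[1,\infty)$. Put
$$v=\kappa(y_1)\kappa(y_2)W\in\mathcal S(\mathbb R^2),\qquad u=\mathcal Rv.$$
Since $\Theta(D)W=W$, we have $\Theta(D)v=W+O(R^{-M})$ on $\Omega$. Thus $\|u\|_2\gtrsim R^{1/2}$.

Insert the upper bounds for $W$ into (7). For some $c_0>2$, close enough to $2$ that the singular weights are locally integrable, we get
$$\|u\|_c\lesssim R^{\frac12+N_*(\frac1c-\frac12)}\qquad(1\le c\le c_0).$$
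Apply Hölder's inequality with $2$ lying between $q$ and one of $1,c_0$. Together with the lower bound for $\|u\|_2$, this yields
$$\|u\|_q\gtrsim R^{\frac12+N_*(\frac1q-\frac12)}\qquad(1\le q\le\infty).$$

The function $(\Delta+1)v$ is supported in the two half-strips $y_2\le1$ and $y_1\le1$ of the quadrant. Apply (7) with $c=b$.

* For odd $N$, the half-strips contribute $O(R^{(m-1)\sigma})$ and $O(R^{(n-1)\sigma+\frac1b-\frac12})$. Here $m-1=n=d/2$.
* For even $N$, each contributes $O(R^{(m-1)\sigma+\frac1{2b}-\frac14})$. Here $m-\frac12=d/2$.

In both cases $\|Pu\|_b\lesssim R^{d\sigma/2}$.

Finally, $\frac1q-\frac12=(1-\theta)(\frac1a-\frac12)+\theta(\sigma-\delta)$. Letting $R\to\infty$ in (GN) therefore gives
$$\tfrac12+N_*(\sigma-\delta)\le\tfrac{d\sigma}2,$$
which is $\delta\ge\delta^-$. This completes the proof of Theorem 1. ∎

## 5. Sufficiency in Theorem 3

We prove (1) under (S). Put
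$$\gamma(c,q)=\frac{N+1}2\Big(\frac1c-\frac1q\Big),\qquad c^*=\frac{N+1}{N-1}\,c'.$$
Then $\gamma(c,c^*)=\frac Nc-\frac d2$.

For $\psi\in C_c^\infty(0,\infty)$ and $j\in\mathbb Z$, let $T_j^\psi$ be convolution on $\mathbb R^N$ with $2^{-j}\psi(2^{-j}t)K_t(x)$. Its multiplier is $\chi(\xi)\hat\psi(2^j(\lambda-\phi(\xi)))$.

**Lemma 7.** *If $\int\psi=0$, $1\le c\le2$ and $c'\le q\le c^*$, then*
$$\Big\|\sup_j2^{j\gamma(c,q)}|T_j^\psi g|\Big\|_q\lesssim\|g\|_c.$$

*Proof.* For $(c,q)=(1,\infty)$, use (2). For $(c,q)=(2,2)$, use Plancherel's theorem and $\sum_j|\hat\psi(2^j\mu)|\lesssim1$.

For $(c,q)=(2,p)$, put $G(\mu)=\|\hat g(\xi,\phi(\xi)+\mu)\|_{L^2_\xi}$. As in [1], Minkowski's inequality and the Stein–Tomas estimate $\|U(t)g_0\|_{L^p(\mathbb R^N)}\lesssim\|g_0\|_2$ give
$$\|T_j^\psi g\|_p^2\lesssim\Big(\int|\hat\psi(2^j\mu)|G(\mu)\,d\mu\Big)^2\lesssim2^{-j}\int|\hat\psi(2^j\mu)|G(\mu)^2\,d\mu.$$
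Multiply by $2^j$ and sum over $j$.

For the remaining exponents, linearize the supremum over a finite set of indices by a measurable choice $j(z)$. Then apply Stein's interpolation theorem to the family $2^{\zeta j(z)}T^\psi_{j(z)}$. ∎

Choose $\psi_0\in C_c^\infty(0,\infty)$ with $\int\psi_0=1$ and $\int t\psi_0=0$. Put
$$\psi_1(t)=\psi_0(t)-\tfrac12\psi_0(t/2),\qquad\psi_2(t)=\int_0^t\psi_1.$$
Both lie in $C_c^\infty(0,\infty)$ and have mean zero. For localized $u$, telescoping on the Fourier side gives
$$u=\sum_{j\in\mathbb Z}u^j,\qquad u^j=T_j^{\psi_1}u=2^jT_j^{\psi_2}f.$$
We will use, pointwise as in Hedberg's argument, the bound
$$\sum_j\min(2^{-jA}X,2^{jA'}Y)\lesssim X^{1-\vartheta}Y^\vartheta,\qquad\vartheta=\frac A{A+A'},\quad A,A'>0.\tag{8}$$
By Lemma 7,
$$\Big\|\sup_j2^{j(\gamma(b,c)-1)}|u^j|\Big\|_c\lesssim\|f\|_b\tag{9}$$
whenever $b\le2$ and $b'\le c\le b^*$.

**Case 1: $a\le2$ and $\frac{2N}{N+1}\le b\le2$.** Put $A=\frac Na-\frac d2>0$ and $A_0=1-\gamma(b,b^*)\ge0$. The last condition in (S) says that $\theta\le A/(A+A_0)$.

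Choose $c\in[b',b^*]$ such that $A'=1-\gamma(b,c)>0$ and $\vartheta\ge\theta$. If $A_0>0$, take $c=b^*$. If $A_0=0$, take $c$ slightly smaller.

Combine Lemma 7 for $(a,a^*)$ with (9), (8) and Hölder's inequality. This gives (1) with $\vartheta$ in place of $\theta$ and with target exponent $(\frac{1-\vartheta}{a^*}+\frac\vartheta c)^{-1}$. Since $(1-\vartheta)A+\vartheta(1-A')=\vartheta$, this inequality has $\delta=\frac2{N+1}$. Hölder interpolation with $\|u\|_a$ lowers $\vartheta$ to $\theta$ without changing $\delta$.

**Case 2: $a\le2$ and $\max(1,b_0)\le b<\frac{2N}{N+1}$.** Define $b^\sharp$ by $\gamma(b,b^\sharp)=1$. By Hölder's inequality, it suffices to prove
$$\|u\|_{b^\sharp}\lesssim\|f\|_b.\tag{10}$$
This is essentially contained in [3, 4, 5], and we include a short proof. By (8), it is enough to have (9) for two values of $c$ on opposite sides of $b^\sharp$.

Let $\beta=\gamma(b,b')=(N+1)\sigma\le2$ and $F(t)=\|f(t)\|_b$. By (2) and interpolation,
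$$\|U(\tau)\|_{b\to b'}\lesssim|\tau|^{-d\sigma}=|\tau|^{1-\beta-2/b'}.\tag{11}$$

If $\beta<1$, use (9) with $c=b'$ and $c=b^*$.

If $\beta=1$, then $b^\sharp=b'$. Now (10) follows from (3), (11) and the Hardy–Littlewood–Sobolev inequality.

If $1<\beta\le2$, we follow Goldberg. Put $v(t)=e^{-it\phi(D)}u(t)$ and $g=v'=e^{-it\phi(D)}f(t)$. We have $\int g\,dt=0$, and
$$\int|\mu|^{-\beta}(1-\cos\mu\tau)\,d\mu=C_\beta|\tau|^{\beta-1}.$$
Taking Fourier transforms in $t$ and using (11), we obtain
$$\begin{aligned}\int|\mu|^{2-\beta}\|\hat v(\mu)\|_2^2\,d\mu&=-C_\beta\iint|t-t'|^{\beta-1}\langle g(t),g(t')\rangle\,dt\,dt'\\&\lesssim\iint\frac{F(t)F(t')}{|t-t'|^{2/b'}}\,dt\,dt'\lesssim\|f\|_b^2.\end{aligned}$$
The last step is the Hardy–Littlewood–Sobolev inequality if $b>1$, and is trivial if $b=1$.

For $\beta=2$, this is (10). For $\beta<2$, the bound
$$\sum_j2^{j(\beta-2)}|\hat\psi_1(2^j\mu)|^2\lesssim|\mu|^{2-\beta}$$
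shows that (9) also holds with $c=2$. Since $2<b^\sharp<b'$, we obtain (10).

**Case 3: $a\le2\le q$ and $b<b_0$.** Bernstein's inequality and (10) for $b_0$ give
$$\|u\|_q\lesssim\|u\|_2\lesssim\|f\|_{b_0}\lesssim\|f\|_b.$$
Also $\|u\|_q\lesssim\|u\|_a$, so (1) follows.

**Case 4: $a=b=r>2$.** By (S), $A=\frac Nr-\frac d2$ lies in $[\theta,\frac12)$. Let $q_0=p$ if $N\ge3$, and $q_0=3r'$ if $N=2$. We claim that, for $\psi\in\{\psi_1,\psi_2\}$ and $R=2^j\ge1$,
$$\|T_j^\psi\|_{r\to q_0}\lesssim R^{-A}.\tag{12}$$
By (2), the part of the kernel with $|z|\ge CR$ contributes $O(R^{-M})$.

Suppose $q_0=p$. Since $r\le p$, it then suffices to consider $g$ supported in a cube of side $R$. For such $g$, Lemma 7 and Hölder's inequality give
$$\|T_j^\psi g\|_p\lesssim R^{-1/2}\|g\|_2\lesssim R^{-A}\|g\|_r.$$

Suppose $N=2$, so that $r<4$. By stationary phase, the main part of the kernel is
$$R^{-3/2}\sum_\pm e^{\pm i|z|}m_{R,\pm}(z/R),$$
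with $m_{R,\pm}$ bounded in $C_c^\infty(\mathbb R^2\setminus\{0\})$. For such amplitudes $m$, the Carleson–Sjölin–Hörmander theorem [9, §§2.2–2.3] states that
$$\|(e^{\pm iR|\cdot|}m)*g\|_{3r'}\lesssim R^{-2/(3r')}\|g\|_r\qquad(1\le r<4).$$
Rescaling gives (12).

For $j<0$, Bernstein's inequality and the uniform $L^1$ bound on the kernels give (12) on localized functions. Hence, for all $j$,
$$\|u^j\|_{q_0}\lesssim\min\big(2^{-jA}\|u\|_r,\ 2^{j(1-A)}\|f\|_r\big).$$
By (8), $\|u\|_{q_0}\lesssim\|u\|_r^{1-A}\|f\|_r^A$. Hölder interpolation with $\|u\|_r$ and Bernstein's inequality now give (1) for all $\theta\le A$ and $q\ge q_0$. For $N=2$, the inequality just proved has $\delta=\frac23$, so the same argument gives (1) for all $\theta\le A$ and $\delta\ge\frac23$.

Together with Lemma 4 and §4.1, this proves Theorem 3. ∎

## 6. Proof of Corollary 2

For $a=b=1$, we have $\sigma=\frac12$ and $\theta\delta=1-\frac1q$, and the last condition in (S) is automatic. Moreover $\delta^+=\frac{N+3}{4N}$, while $\delta^-=\delta^+$ for odd $N$ and $\delta^-=\frac{N+2}{4N-2}$ for even $N$. Part 1 follows from Theorem 1 for $N\ge4$. For $N=3$ it follows from Theorem 3, because then $\frac2{N+1}=\frac{N+3}{4N}$.

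Now let $s=2$. For $N\le3$ we have $\frac2{N+1}<\frac2N$, so Theorem 3 provides admissible pairs. For $N=4,5$ we have $\frac{N+3}{4N}\le\frac2N$, with equality at $N=5$. For $N\ge6$,
$$\delta^-\ge\frac{N+2}{4N-2}>\frac2N,$$
so no admissible pair exists. ∎
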